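\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\kk}{\mathsf{k}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bB}{\mathfrak{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\D}{\boldsymbol{\Delta}}
\newcommand{\yd}{{}^{H}_{H}\mathcal{YD}}
\newcommand{\ot}{\otimes}
\newcommand{\vp}{\varphi}
\newcommand{\oU}{\overline{U}}
\newcommand{\oL}{\overline{L}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Br}{Bar}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
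\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}

\begin{document}

\title[A presentation of Nichols algebras with finite root system]
{A presentation of Nichols algebras with finite root system over any Hopf
algebra and semistable subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We present by generators and relations the Nichols algebra of every semisimple
Yetter--Drinfeld module with finite root system. The field is arbitrary and the
braiding need not be diagonal. Besides the relations of rank one, each relation
expresses a braided commutator in terms of a single root module. For diagonal
braidings it reads $[x_\beta,x_{\beta'}]_c=0$ or
$[x_\beta,x_{\beta'}]_c=\lambda x_\mu^d$. The minimal relations of rank one
remain minimal above a sharp bound on their degree, so the defining ideal is
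finitely generated if and only if the ideals of rank one are. Finally, with no
finiteness hypothesis, we show that the $n$-th homology of a multigraded
Nichols algebra is computed by semistable subalgebras of rank at most $n+1$.
\end{abstract}

\maketitle

\section*{Introduction}

Both generation in degree one and the computation of liftings of pointed Hopf
algebras depend on knowing the defining ideal $I(V)$ of a Nichols algebra
$\bB(V)=T(V)/I(V)$. Andruskiewitsch asked for a good set of generators of this
ideal when the braiding is diagonal \cite[Question 5.9]{A}. Root systems are now
available for semisimple Yetter--Drinfeld modules over arbitrary Hopf algebras
\cite{AHS,HS1,HS2}, and each positive root $\mu$ comes with an irreducible module
$M_\mu$. The natural form of the problem is then the following.

\begin{question}
Let $V$ be a semisimple Yetter--Drinfeld module with finite root system. How is
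$I(V)$ obtained from the root system and from the ideals $I(M_\mu)$?
\end{question}

For diagonal braidings in characteristic zero, rank two was treated by
Heckenberger \cite{H1} and arbitrary rank by Angiono \cite[Theorem 3.9]{An1}.
Angiono's relations are powers of root vectors, together with identities which
expand certain commutators $[x_\beta,x_{\beta'}]_c$ in all the PBW monomials
lying between $\beta$ and $\beta'$. With the help of the classification
\cite{H2}, he later reduced them to an explicit and essentially minimal list
\cite{An2}.

Less is known in other settings. Finite root systems have been classified for
diagonal braidings in positive characteristic, see \cite{WH,LYQW}, and Xiong
\cite{X} studies the behaviour of relations under reduction modulo almost all
primes. Over non-abelian groups there is the classification of Heckenberger and
Vendramin \cite{HV}, and presentations have been found one example at a time,
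see \cite{AnS,AnG}. The closest general results are the PBW theorem and the
commutation rules of Levendorskii--Soibelman type of Heckenberger and Schneider
\cite{HS2,HS3}. These rules straighten any two root modules, but their right hand
sides are undetermined sums of PBW monomials.

We answer the Question without restrictions on the field or on the braiding, and
without using any classification. The precise statement is Theorem
\ref{thm:presentation}.

\begin{introthm}\label{intro:1}
Let $H$ be a Hopf algebra with bijective antipode over any field, and let
$V\in\yd$ be finite-dimensional and semisimple, with finite root system. Then
$I(V)$ is generated by the relations of the algebras $\bB(M_\mu)$ and by a finite
list of relations $[x,y]_c=z$, indexed by data which depend only on the root
system. Here $x,y$ lie in root modules of degrees $\beta,\beta'$, and
\begin{itemize}
\item $z=0$ if $\beta+\beta'$ is not a multiple of a root;
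\item $z$ is a polynomial of degree $d$ in one root module of degree $\mu$, if
$\beta+\beta'=d\mu$ for a root $\mu$.
\end{itemize}
\end{introthm}

Thus, even in the setting of \cite{An1}, the sum over PBW monomials is replaced
by at most one term. This is possible because we do not fix a convex order: the
root vectors are adapted to each relation.

Let $\Rel(V)$ be the space of minimal relations, and let $c_\mu$ be the largest
absolute value of an off-diagonal Cartan integer at the root $\mu$, see
\eqref{eq:cmu}.

\begin{introthm}\label{intro:2}
In the situation of Theorem \ref{intro:1}, $\Rel(V)_{d\mu}\simeq\Rel(M_\mu)_d$
for every positive root $\mu$ and every $d\ge c_\mu+2$. This may fail for
$d=c_\mu+1$. The ideal $I(V)$ is finitely generated if and only if all the ideals
$I(M_\mu)$ are.
\end{introthm}

The list in Theorem \ref{intro:1} is not always minimal, and we do not obtain a
closed list of minimal relations. We do locate the redundancies. Theorem
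\ref{thm:lefschetz} computes $\Tor_n^{\bB}(\kk,\kk)$ from subalgebras of rank at
most $n+1$, for every connected multigraded braided Hopf algebra $\bB$, hence also
for Nichols algebras with infinite root system. In the situation of Theorem
\ref{intro:1} it follows that, in each degree which is not a root, $\Rel(V)$ is a
colimit of relation spaces of Nichols algebras of rank at most three.

Our tool is the subalgebra $S^\vp$ of elements which are semistable for a linear
form $\vp$ on the root lattice. The resulting decomposition is of
Harder--Narasimhan type, and versions of it are known for quantum groups
\cite{R,TW} and for diagonal braidings \cite{AAH}. Presenting a quantum group by
relations of rank two goes back to Lusztig \cite{L}. The use of the Stern--Brocot
tree in rank two, and the shape of the relations found there, are due to
Heckenberger \cite{H1} in the diagonal case. The main new step is Proposition
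\ref{prop:gluing}, which detects all the relations of degree $\gamma$ by moving
$\vp$ along one segment of the hyperplane $\gamma^\perp$.

The paper is organized as follows. Section \ref{sec:prelim} collects the results
that we quote and introduces semistable subalgebras. In Section \ref{sec:roots}
we identify these subalgebras, prove the gluing result and study rank two. Section
\ref{sec:presentation} contains the proofs of the main theorems, and Section
\ref{sec:examples} two examples.

\medbreak\textbf{Notation.} $\kk$ is any field and $H$ is a Hopf algebra over
$\kk$ with bijective antipode. The canonical basis of $\Z^\theta$ is
$\alpha_1,\dots,\alpha_\theta$. On $\N_0^\theta$, $\le$ is the componentwise
order, $|\alpha|$ is the sum of the coordinates and $\supp\alpha$ is the set of
indices of the non-zero ones. A \emph{form} is an element of $(\R^\theta)^*$, and
$\gamma^\perp$ is the space of forms vanishing at $\gamma$. For a connected graded
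algebra $A$, $A_+$ is the augmentation ideal and $\cH_A$ is the Hilbert series.
The braided commutator $[x,y]_c$ is the image of $x\ot y-c(x\ot y)$ under the
multiplication.

\section{Preliminaries}\label{sec:prelim}

\subsection{Nichols algebras and their root systems}

Let $M=(M_1,\dots,M_\theta)$ be a tuple of finite-dimensional irreducible objects
of $\yd$ and $V=\bigoplus_iM_i$. We grade $T(V)$ and $\bB(V)=\bB(M)$ by
$\deg M_i=\alpha_i$. A \emph{pre-Nichols algebra} of $M$ is a quotient of $T(V)$
by an $\N_0^\theta$-graded Hopf ideal in $\yd$ with no elements of total degree
one. It projects onto $\bB(V)$. We set
\[
\Rel(V)=I(V)/\big(VI(V)+I(V)V\big)\simeq\Tor_2^{\bB(V)}(\kk,\kk).
\]

For $j\ne i$ let $-a^M_{ij}=\sup\{n:(\ad_cM_i)^n(M_j)\neq0\}$, and let
$a_{ii}^M=2$. If these numbers are finite, the reflection $R_i(M)$ has entries
$M_i^*$ and $(\ad_cM_i)^{-a_{ij}^M}(M_j)$, $j\neq i$, and we set
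$s_i(\alpha_j)=\alpha_j-a^M_{ij}\alpha_i$. The $s_i$ generate the Weyl groupoid
\cite{AHS,HS1}. We say that $M$ has \emph{finite root system} if all iterated
reflections are defined and this groupoid is finite. The roots of $M$ are then the
vectors $w(\alpha_i)$, $w\in\Hom(N,M)$. They are primitive vectors of $\Z^\theta$
and form a finite set $\D=\D^M$. We put $\D_+=\D\cap\N_0^\theta$.

\begin{theorem}[{\cite{HS1,HS2}, \cite[Chapter 14]{HS3}}]\label{thm:HS}
Let $M$ have finite root system. Then $\D=\D_+\cup-\D_+$, and there are irreducible
objects $M_\beta$, $\beta\in\D_+$, such that
\[
\bB(M)\simeq\bigotimes_{\beta\in\D_+}\bB(M_\beta)
\]
as $\N_0^\theta$-graded objects of $\yd$, where $\deg M_\beta=\beta$. If
$w\in\Hom(N,M)$ and $\beta=w(\alpha_i)\in\D_+$, then $M_\beta\simeq N_i$. \qed
\end{theorem}

In particular $s_i$ maps the positive roots other than $\alpha_i$ to positive
roots, $\alpha_j+n\alpha_i$ is a root only if $0\le n\le-a^M_{ij}$, and a subtuple
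$(M_j)_{j\in J}$ has root system $\D\cap\Z^J$, with the same objects $M_\beta$.

The next result is needed only for Theorem \ref{intro:2}. Part (b) is the
reflection of Nichols systems, read on Hilbert series.

\begin{theorem}[{\cite[Chapter 13]{HS3}}]\label{thm:reflection}
Let $M$ have finite root system and fix $i$.
\begin{enumerate}
\item[(a)] $\bB(M)\simeq\bB(W)\#\bB(M_i)$, where
$W=\bigoplus_{j\ne i}\bigoplus_{n\ge0}(\ad_cM_i)^n(M_j)$ is a graded
Yetter--Drinfeld module over $\bB(M_i)\#H$, with the adjoint action.
\item[(b)] Let $R$ be a pre-Nichols algebra of $M$ such that $R\to\bB(M)$ is
bijective in all the degrees $n\alpha_i$ and $n\alpha_i+\alpha_j$. There is a
pre-Nichols algebra $R'$ of $R_i(M)$ with
$\cH_{R'}/\cH_{\bB(M_i)}=s_i\big(\cH_R/\cH_{\bB(M_i)}\big)$. If $R=\bB(M)$, then
$R'=\bB(R_i(M))$. \qed
\end{enumerate}
\end{theorem}

\subsection{Semistable subalgebras}\label{subsec:semistable}

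In this subsection $\bB$ is any $\N_0^\theta$-graded bialgebra in $\yd$ with
$\bB_0=\kk$. Let $\Delta_{\alpha,\beta}:\bB_{\alpha+\beta}\to\bB_\alpha\ot\bB_\beta$
be the components of the coproduct. The set of \emph{cuts} of $x\in\bB_\gamma$ is
\[
C(x)=\{\alpha\le\gamma:\ \Delta_{\alpha,\gamma-\alpha}(x)\ne0\}.
\]
It contains $0$ and $\gamma$ if $x\neq0$, and $C(xy)\subseteq C(x)+C(y)$. By
coassociativity,
\begin{equation}\label{eq:cuts}
\Delta_{\alpha,\gamma-\alpha}(x)\in\operatorname{span}
\{y\ot z:\ C(y)\subseteq C(x),\ \alpha+C(z)\subseteq C(x)\}.
\end{equation}
Given a form $\vp$, we define graded subalgebras of $\bB$ in $\yd$ by
\begin{align*}
\oL^\vp_\gamma&=\{x\in\bB_\gamma:\vp(\alpha)\le0\text{ for all }\alpha\in C(x)\},\\
L^\vp_\gamma&=\{x\in\bB_\gamma:\vp(\alpha)<0\text{ for all }\alpha\in C(x)\setminus\{0\}\},\\
\oU^\vp_\gamma&=\{x\in\bB_\gamma:\vp(\gamma-\alpha)\ge0\text{ for all }\alpha\in C(x)\},\\
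U^\vp_\gamma&=\{x\in\bB_\gamma:\vp(\gamma-\alpha)>0\text{ for all }\alpha\in C(x)\setminus\{\gamma\}\}.
\end{align*}
The \emph{semistable subalgebra} is $S^\vp=\oL^\vp\cap\oU^\vp$. It is the sum of
the components of $\oL^\vp$, or of $\oU^\vp$, with degree in $\ker\vp$. We omit
$\vp$ when no confusion can arise.

By \eqref{eq:cuts}, the components $\Delta_{\alpha,\beta}$ with
$\vp(\alpha)=\vp(\beta)=0$ define a coassociative map $S\to S\ot S$. It is
multiplicative, because a sum of two cuts of elements of $S$ lies in $\ker\vp$ only
if both do. So $S^\vp$ is again a connected graded bialgebra in $\yd$, and has
semistable subalgebras $(S^\vp)^\psi$ of its own.

\begin{lemma}\label{lem:local}
Fix $\gamma$. Assume that $\vp(\alpha)\psi(\alpha)>0$ for all $\alpha\le\gamma$
with $\vp(\alpha)\ne0$; this holds if $\psi$ is close to $\vp$. Then
$S^\psi=(S^\vp)^\psi\subseteq S^\vp$ in degrees $\le\gamma$.
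\end{lemma}

\begin{proof}
For $\alpha\le\gamma$, $\psi(\alpha)\le0$ implies $\vp(\alpha)\le0$, and
$\psi(\alpha)=0$ implies $\vp(\alpha)=0$. Hence $S^\psi\subseteq S^\vp$. The cuts of
$x\in S^\vp$ outside $\ker\vp$ are negative for $\psi$, and the remaining ones are
the cuts of $x$ in the bialgebra $S^\vp$.
\end{proof}

Let $h$ be the form $\alpha\mapsto|\alpha|$. The \emph{slope} of
$\alpha\in\N_0^\theta\setminus\{0\}$ is $\vp(\alpha)/|\alpha|$.

\begin{prop}\label{prop:HN}
Let $\vp$ be a form.
\begin{enumerate}
\item[(a)] The multiplication $U\ot S\ot L\to\bB$ is bijective, $\oU=US$ and
$\oL=SL$.
\item[(b)] If $x\in L_\alpha$ and $y\in U_\beta$, then $\vp<\vp(\beta)$ on
$C([x,y]_c)$.
\item[(c)] The multiplication $\bigotimes_{t\in\R}S^{\vp-th}\to\bB$, in decreasing
order of $t$, is bijective. The factors with $t>0$ give $U^\vp$, and those with
$t<0$ give $L^\vp$.
\end{enumerate}
\end{prop}

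\begin{proof}
(a) Order $\N_0^\theta$ totally: first by the value of $\vp$, then by the value of
$-h$, then arbitrarily. If $u\in U_\alpha$ and $w\in\oL_\beta$, then
$\Delta_{\alpha,\beta}(uw)=u\ot w$, and all other cuts of $uw$ precede $\alpha$.
Hence $U\ot\oL\to\bB$ is injective. Conversely, let $\alpha$ be the last cut of
$x\in\bB_\gamma$. By \eqref{eq:cuts},
$\Delta_{\alpha,\gamma-\alpha}(x)\in U\ot\oL$. Subtracting the product of this tensor
from $x$ we get an element whose cuts all precede $\alpha$. By induction
$U\ot\oL\to\bB$ is bijective.

The argument also shows that the maximum of $\vp$ on $C(x)$ is the largest
$\vp(\alpha)$ such that $x$ has a non-zero component in $U_\alpha\ot\oL$. Therefore
$\oU=US$. Using $h$ instead of $-h$ to define the order, we see in the same way that
$\oU\ot L\to\bB$ is bijective and that $\oL=SL$.

(b) For both terms of the commutator, the only possible cut with
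$\vp\ge\vp(\beta)$ is $\beta$, and $\Delta_{\beta,\alpha}$ sends both terms to
$c(x\ot y)$.

(c) Fix $\gamma$. Let $t_1>\dots>t_n$ be the slopes of the non-zero
$\alpha\le\gamma$ together with the number $0$, and let $\vp_k=\vp-t_kh$. In degrees
$\le\gamma$ we have $U^{\vp_1}=\kk$,
$U^{\vp_{k+1}}=\oU^{\vp_k}=U^{\vp_k}S^{\vp_k}$ and $\oU^{\vp_n}=\bB$. Similarly
$L^{\vp_n}=\kk$ and $L^{\vp_k}=S^{\vp_{k+1}}L^{\vp_{k+1}}$.
\end{proof}

\section{Root systems and semistable subalgebras}\label{sec:roots}

\subsection{Semistable subalgebras of Nichols algebras}

\begin{prop}\label{prop:nichols}
Let $M$ have finite root system, let $\bB=\bB(M)$ and let $\vp$ be a form. There are
$w\in\Hom(N,M)$ and $J\subseteq\{1,\dots,\theta\}$ such that
\[
\D_+\cap\ker\vp=w(\D_+^N\cap\Z^J),\qquad
S^\vp\simeq\bB\big((N_j)_{j\in J}\big).
\]
The isomorphism is one of graded bialgebras in $\yd$, with $\deg N_j=w(\alpha_j)$.
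\end{prop}

\begin{proof}
For small $\varepsilon>0$ the form $\vp'=\vp+\varepsilon h$ vanishes on no root, and
has the sign of $\vp$ on the roots outside $\ker\vp$. A reflection at a simple root
where $\vp'$ is negative decreases the number of positive roots where it is negative.
So there is $w\in\Hom(N,M)$ such that $\vp'$ is positive on all
$\beta_j=w(\alpha_j)$. Then $\vp(\beta_j)\geq0$. Put $J=\{j:\vp(\beta_j)=0\}$. The
$\beta_j$ with $j\in J$ are positive roots, and each root is a combination of
$\beta_1,\dots,\beta_\theta$ with coefficients of one sign. This proves the first
equality.

Consider the class of $\bB$ as a power series over the Grothendieck ring of
finite-dimensional objects of $\yd$, which is commutative. By induction on the degree,
it has at most one factorization into series with constant term $1$, one for each
$t\in\R$, whose other terms have slope $t$. Comparing Proposition \ref{prop:HN}(c)
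with Theorem \ref{thm:HS} we obtain
\[
[S^\vp]=\prod_{\beta\in\D_+\cap\ker\vp}[\bB(M_\beta)]=[\bB((N_j)_{j\in J})].
\]
Hence $S^\vp_{\beta_j}\simeq N_j$ for $j\in J$, and these components are primitive in
$S^\vp$ for degree reasons. They generate a pre-Nichols algebra of $(N_j)_{j\in J}$.
By comparison of dimensions, it is the Nichols algebra and it is the whole of $S^\vp$.
\end{proof}

If $\mu$ is the only positive root in $\ker\vp$, we call $Y=S^\vp_\mu$ a \emph{root
module} of degree $\mu$. Then $Y\simeq M_\mu$ and $S^\vp=\bB(Y)$. The subspace $Y$ of
$\bB_\mu$ depends on $\vp$.

\subsection{Gluing along a hyperplane}\label{subsec:gluing}

Let $\bB$ be again as in Subsection \ref{subsec:semistable}. Fix $\gamma\neq0$ and a
morphism $\pi:A\to\bB$ of $\N_0^\theta$-graded $\kk$-algebras which is bijective in
all degrees $\alpha<\gamma$. We identify $A$ and $\bB$ in those degrees. If
$x,y\in\bB_+$ are homogeneous and their degrees add up to $\gamma$, we write
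$x*y\in A_\gamma$ for their product in $A$, and $[x,y]_*$ for the image of
$x\ot y-c(x\ot y)$ under $*$. The symbol $*$ always refers to total degree $\gamma$.

\begin{defn}
A \emph{section} over a graded subalgebra $B\subseteq\bB$ is a linear map
$s:B_\gamma\to A_\gamma$ such that $\pi s=\id$ and $s(xy)=x*y$ for $x,y\in B_+$.
\end{defn}

For $\vp\in\gamma^\perp$ put
\[
O^\vp=U_+*\oL_+,\qquad Q^\vp=O^\vp+S_+*S_+ .
\]
Since $U_\gamma=0$ and $\oL_\gamma=S_\gamma$, Proposition \ref{prop:HN}(a) shows that
$\pi$ maps $O^\vp$ bijectively onto a complement of $S_\gamma$ in $\bB_\gamma$. Thus,
if $s$ is a section over $S^\vp$, then
\begin{equation}\label{eq:K}
K^\vp=O^\vp+s(S^\vp_\gamma)\ \text{ contains }Q^\vp,\text{ and }
\pi:K^\vp\to\bB_\gamma\text{ is bijective.}
\end{equation}

\begin{lemma}\label{lem:straighten}
Let $\vp\in\gamma^\perp$ and $0<\alpha<\gamma$.
\begin{enumerate}
\item[(a)] $x*y\in Q$ if $x\in U_+\bB+S_+\bB$, or if $y\in\bB\oL_+$.
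\item[(b)] $\bB_\alpha*\bB_{\gamma-\alpha}\subseteq Q+L_\alpha*U_{\gamma-\alpha}$. In
particular $\bB_\alpha*\bB_{\gamma-\alpha}\subseteq Q$ if $\vp(\alpha)\ge0$.
\item[(c)] If the graded subspaces $G\subseteq L_+$ and $G'\subseteq U_+$ generate
$L$ and $U$ in degrees $<\gamma$, then $\bB_+*\bB_+\subseteq Q+G*G'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By associativity we may assume that $y\in\oL_+$, or that $x\in U_+\cup S_+$. In
the first case it is enough to take $x=uw$ with $u\in U$, $w\in\oL$ homogeneous. If
$\deg u\ne0$, then $x*y=u*(wy)\in O$. Otherwise $x,y\in\oL$, and $\vp(\gamma)=0$
forces $x,y\in S$. In the second case take $y=uw$. As $\vp(\deg y)\le0$, we have
$\deg w\ne0$. So $x*y=(xu)*w\in Q$ by the first case.

(b) By Proposition \ref{prop:HN}(a), $\bB=U_+\bB+S_+\bB+L=\bB\oL_++U$. Now apply (a),
and note that $L_\alpha=0$ if $\vp(\alpha)\ge0$.

(c) By (b) it is enough to consider $w*u$ with $w\in L_+$, $u\in U_+$. We use
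induction on $\vp(\deg u)$, which takes finitely many values. If $u=u'u''$ with
$u',u''\in U_+$, then $w*u=(wu')*u''$. If $w=w'w''$ with $w',w''\in L_+$, then
$w*u=w'*(w''u)$. In both cases $\vp$ is smaller on the degree of the new right factor,
so (b) and the inductive hypothesis apply.
\end{proof}

\begin{prop}\label{prop:gluing}
Let $\Gamma\subseteq\gamma^\perp$ be connected. Assume that for each $\vp\in\Gamma$ we
have a section $s_\vp$ over $S^\vp$, and that $s_\psi$ is the restriction of $s_\vp$
for all $\psi\in\Gamma$ close enough to $\vp$. Then $K=K^\vp$ does not depend on
$\vp\in\Gamma$, and it contains $\bB_\alpha*\bB_{\gamma-\alpha}$ whenever
$\vp(\alpha)\ge0$ for some $\vp\in\Gamma$.
\end{prop}

\begin{proof}
Let $\psi$ be close to $\vp$. The space $O^\psi$ is spanned by products whose left
factor has a degree $\alpha$ with $\psi(\alpha)>0$. Then $\vp(\alpha)\ge0$, so
$O^\psi\subseteq Q^\vp$ by Lemma \ref{lem:straighten}(b). Hence
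$K^\psi\subseteq K^\vp$, and equality holds by \eqref{eq:K}. So $K^\vp$ is locally
constant, hence constant. The last claim is Lemma \ref{lem:straighten}(b) again.
\end{proof}

\subsection{Rank two}\label{subsec:ranktwo}

Here $\theta=2$, $M$ has finite root system and $\bB=\bB(M)$. For primitive vectors of
$\N_0^2$ we write $\beta\prec\beta'$ if $\det(\beta,\beta')>0$, and we put
$Y_\beta=S_\beta^{\det(\beta,\cdot)}$. This is a root module if $\beta$ is a root, and
is zero otherwise.

A primitive vector $\mu\ne\alpha_1,\alpha_2$ of $\N_0^2$ can be written in a unique way
as $\mu=a+b$ with $a,b\in\N_0^2$ and $\det(a,b)=1$. We call $a$ and $b$ its left and
right \emph{parents}, as in the Stern--Brocot tree. Note that $a\prec\mu\prec b$. For
$n\ge0$, the parents of $a+(n+1)\mu$ are $a+n\mu$ and $\mu$, and those of $b+(n+1)\mu$
are $\mu$ and $b+n\mu$.

\begin{defn}
Let $\gamma=d\mu$ with $\mu\in\N_0^2$ primitive and $d\ge1$. We say that $\gamma$ is
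\emph{critical} if $\mu\neq\alpha_1,\alpha_2$ and both $\gamma-a$ and $\gamma-b$ are
roots, where $a,b$ are the parents of $\mu$.
\end{defn}

\begin{prop}\label{prop:ranktwo}
Let $\gamma=d\mu$ be as above, let $\vp=\det(\mu,\cdot)$, and let $\pi:A\to\bB$ be as in
Subsection \ref{subsec:gluing}.
\begin{enumerate}
\item[(a)] If $\mu$ has parents $a,b$, then $[Y_a,Y_{\gamma-a}]_c\subseteq S^\vp_\gamma$
and $[Y_a,Y_b]_c=Y_\mu$.
\item[(b)] $\bB_+*\bB_+$ is contained in $Q^\vp+Y_a*Y_{\gamma-a}$ if $\gamma$ is
critical, and in $Q^\vp$ otherwise.
\item[(c)] Let $s$ be a section over $S^\vp$. If $\gamma$ is critical, assume that
$s([x,y]_c)=[x,y]_*$ for all $x\in Y_a$, $y\in Y_{\gamma-a}$. Then $s$ extends to a
section over $\bB$.
\end{enumerate}
\end{prop}

\begin{proof}
By Propositions \ref{prop:HN}(c) and \ref{prop:nichols}, $L$ is generated by the
$Y_\beta$ with $\beta\prec\mu$, and $U$ by the $Y_{\beta'}$ with $\beta'\succ\mu$. The
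form $\vp$ takes integer values and $\vp(\gamma-a)=1$. So the inclusion in (a) follows
from Proposition \ref{prop:HN}(b).

We prove (b) and the equality in (a) by induction on $|\gamma|$. If $\mu$ is $\alpha_1$
or $\alpha_2$, then $L=\kk$ or $U=\kk$, and (b) follows from Lemma
\ref{lem:straighten}(b). Assume that $\mu$ has parents $a,b$. By the inductive
hypothesis, in degrees $<\gamma$ we may discard the generators whose two parents lie
strictly on the same side of $\mu$. The remaining generators $Y_{\beta'}$ of $U$ satisfy
\begin{equation}\label{eq:generators}
\beta'\le b\qquad\text{or}\qquad\vp(\beta')=1 .
\end{equation}
Indeed, if $\beta'=\alpha_2$ then $\beta'\leq b$, because $\det(a,b)=1$. Otherwise let
$a'$ be the left parent of $\beta'$. If $a'=\mu$, then $\vp(\beta')=1$. If $a'\prec\mu$,
then $\mu$ has positive coordinates in the basis $a',\beta'$ of $\Z^2$. By uniqueness its
parents with respect to this basis are $a,b$, so $\beta'\le b$. Symmetrically, the
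remaining generators $Y_\beta$ of $L$ satisfy $\beta\le a$ or $\vp(\beta)=-1$.

Let $\beta,\beta'$ be two such degrees with $\beta+\beta'=\gamma$. If $\beta\le a$ and
$\beta'\le b$, then $\beta=a$ and $\beta'=b$. So in all cases
$\vp(\beta')=-\vp(\beta)=1$. By Lemma \ref{lem:straighten}(c),
\begin{equation}\label{eq:strings}
\bB_+*\bB_+\subseteq Q+\sum_{m,n\geq 0,\ m+n=d-1}Y_{a+m\mu}*Y_{b+n\mu}.
\end{equation}
Let now $m,n\ge0$ with $m+n=d-2$. By induction,
$Y_{a+(m+1)\mu}=[Y_{a+m\mu},Y_\mu]_c$ and $Y_{b+(n+1)\mu}=[Y_\mu,Y_{b+n\mu}]_c$. Products
which begin or end with a factor in $Y_\mu$ lie in $Q$, by Lemma
\ref{lem:straighten}(a). Hence the three spaces
\[
Y_{a+(m+1)\mu}*Y_{b+n\mu},\qquad (Y_{a+m\mu}Y_\mu)*Y_{b+n\mu},\qquad
Y_{a+m\mu}*Y_{b+(n+1)\mu}
\]
agree modulo $Q$. So all the summands in \eqref{eq:strings} agree modulo $Q$. The extreme
ones are $Y_a*Y_{\gamma-a}$ and $Y_{\gamma-b}*Y_b$, and one of them is zero unless
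$\gamma$ is critical. This proves (b).

Next let $d=1$ and $A=\bB$. Then $Q=O$ and $\bB_\mu=O\oplus Y_\mu$. As $\bB$ is generated
in degree one, \eqref{eq:strings} gives $\bB_\mu=O+Y_aY_b=O+[Y_a,Y_b]_c$. Thus
$[Y_a,Y_b]_c=Y_\mu$, and the induction is complete.

For (c), note that $x*y-[x,y]_*\in O$ if $x\in Y_a$, $y\in Y_{\gamma-a}$. By (b) and the
hypothesis, the space $K^\vp$ of \eqref{eq:K} contains $\bB_+*\bB_+$. The inverse of
$\pi:K^\vp\to\bB_\gamma$ is the required section.
\end{proof}

By (a), the parents of a root are roots. It follows that a positive root is critical if
and only if it is not simple, and that every critical degree $\gamma=a+(\gamma-a)$ is a
sum of two positive roots.

\section{Presentation by generators and relations}\label{sec:presentation}

\subsection{A general presentation}

Let $M$ have finite root system and arbitrary rank, and let $\bB=\bB(V)$. Fix
$\gamma\in\N_0^\theta$ with $|\gamma|\ge2$.

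\begin{defn}
An oriented segment $\Gamma=[\vp_0,\vp_1]\subseteq\gamma^\perp$ is \emph{admissible} if
\begin{enumerate}
\item[(S1)] for each $i\in\supp\gamma$, $\vp_0(\alpha_i)\ge0$ or $\vp_1(\alpha_i)\ge0$;
\item[(S2)] for each $\vp\in\Gamma$, the span of $\gamma$ and $\D\cap\ker\vp$ has dimension
at most two, and it has dimension one if $\vp$ is an endpoint.
\end{enumerate}
A \emph{vertex} is a point $p\in\Gamma$ such that $\D\cap\ker p$ spans a plane.
\end{defn}

Admissible segments exist: take $\vp_0$ generic, and $\vp_1$ generic and close to
$-\vp_0$. There are finitely many vertices, and they divide $\Gamma$ into intervals. If
$\gamma$ is not a multiple of a root, then $S^\vp_\gamma=0$ on these intervals. If
$\gamma=d\mu$ with $\mu\in\D_+$, then $S^\vp_\mu$ is a root module on each interval. It is
constant there, by Lemma \ref{lem:local} and equality of dimensions.

Let $p$ be a vertex. By Proposition \ref{prop:nichols}, $S^p$ is a Nichols algebra of rank
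two with root system $\D\cap\ker p$, and $\gamma$ lies in its root lattice. Number its two
simple roots in such a way that $\det(\gamma,\cdot)$ is a positive multiple of the
restriction of $\vp_0$. By Lemma \ref{lem:local}, in degrees $\le\gamma$,
\begin{equation}\label{eq:before}
S^\psi=(S^p)^{\det(\gamma,\cdot)}\qquad\text{for }\psi\in\Gamma\text{ just before }p.
\end{equation}
The opposite numbering describes $S^\psi$ just after $p$.

We call $p$, and the plane spanned by $\D\cap\ker p$, \emph{critical} for $\gamma$ if
$\gamma$ is a critical degree of $S^p$. This depends only on the root system. In that case
we write $X_p$ and $X'_p$ for the subspaces $Y_a$ and $Y_{\gamma-a}$ of $S^p$. They are
root modules of $\bB$ by Lemma \ref{lem:local}.

Fix a graded linear lifting $\bB\to T(V)$, $x\mapsto\tilde x$, and apply it to tensors
factor by factor. Let $[x,y]_T\in T(V)$ be the lifting of $x\ot y-c(x\ot y)$. For a
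critical vertex $p$, $x\in X_p$ and $y\in X_p'$, Proposition \ref{prop:ranktwo}(a) says
that $[x,y]_c$ lies in the algebra \eqref{eq:before}. We choose a representative
$z_p(x,y)\in T(V)_\gamma$ of it as follows.
\begin{itemize}
\item If $\gamma$ is not a multiple of a root, $z_p(x,y)=0$.
\item If $\gamma=d\mu$ with $\mu\in\D_+$ and $d\ge2$, let $Y$ be the root module just before
$p$. Then $z_p(x,y)$ is the lifting of a tensor in $Y^{\ot d}$ which represents $[x,y]_c$.
\item If $\gamma$ is a root, let $Y$ be the root module just before $p$. At a non-critical
vertex $\gamma$ is a simple root, so the root module does not change there. If $p'$ is the
previous critical vertex, Proposition \ref{prop:ranktwo}(a), with the opposite numbering,
gives a basis $[u_k,v_k]_c$ of $Y$ with $u_k,v_k$ in two root modules of $S^{p'}$. If $p$ is
the first critical vertex, take such a basis with $u_k\in X_p$, $v_k\in X'_p$. Write
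$[x,y]_c=\sum_k\lambda_k[u_k,v_k]_c$ and put $z_p(x,y)=\sum_k\lambda_k[u_k,v_k]_T$.
\end{itemize}

\begin{theorem}\label{thm:presentation}
Let $M$ have finite root system. For each $\gamma$ with $|\gamma|\geq2$ choose an admissible
segment $\Gamma_\gamma$. Then $\bB(V)$ is the quotient of $T(V)$ by the relations
\begin{align}
\tilde r&=0,&&r\in I(Y)\cap Y^{\ot d},\label{eq:R1}\\
[x,y]_T&=z_p(x,y),&&x\in X_p,\ y\in X_p'.\label{eq:R2}
\end{align}
In \eqref{eq:R1}, $\mu\in\D_+$, $d\ge2$, and $Y\simeq M_\mu$ is the root module at the initial
point of $\Gamma_{d\mu}$. In \eqref{eq:R2}, $p$ runs over the critical vertices of the segments
$\Gamma_\gamma$. There are finitely many such pairs $(\gamma,p)$.
\end{theorem}

\begin{proof}
The last claim holds because critical degrees are sums of two roots. Let $A$ be the quotient
of $T(V)$ by these relations. They hold in $\bB$, so we have a projection $\pi:A\to\bB$. We
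show that it is bijective in degree $\gamma$ by induction on $|\gamma|$. This is clear for
$|\gamma|\le1$. Otherwise we are in the setting of Subsection \ref{subsec:gluing}, and we
construct sections $s_\vp$ along $\Gamma_\gamma$.

Consider the first interval. If $\gamma$ is not a multiple of a root, the zero map is a
section. If $\gamma=d\mu$ with $d\ge2$, the multiplication $Y^{\ot d}\to A_\gamma$ factors
through $\bB(Y)$ by \eqref{eq:R1}, and gives a section. If $\gamma$ is a root, any linear
right inverse of $\pi$ on the root module is a section. We take the one given by
$[u_k,v_k]_c\mapsto[u_k,v_k]_*$, for the basis chosen at the first critical vertex if there
is one.

Suppose that we have reached a vertex $p$, with a section $s$ on the interval before it. If
$p$ is critical, we claim that
\begin{equation}\label{eq:claim}
s([x,y]_c)\text{ is the class of }z_p(x,y)\text{ in }A,\qquad x\in X_p,\ y\in X'_p.
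\end{equation}
This is trivial if $\gamma$ is not a multiple of a root, and it follows from the definition
of a section if $d\ge2$. Let $\gamma$ be a root. At the first critical vertex,
\eqref{eq:claim} is our initial choice. At a later one, $s$ is the restriction of the section
$s_{p'}$ over $S^{p'}$, which sends $[u_k,v_k]_c$ to $[u_k,v_k]_*$. So \eqref{eq:claim} holds,
and \eqref{eq:R2} gives $s([x,y]_c)=[x,y]_*$.

By \eqref{eq:before} we can apply Proposition \ref{prop:ranktwo}(c) to $\pi^{-1}(S^p)\to S^p$,
whether $p$ is critical or not. (If $\gamma$ is outside the cone spanned by the positive roots
of $S^p$, there is nothing to prove.) We obtain a section $s_p$ over $S^p$ which extends $s$,
and we restrict it to the next interval.

These sections satisfy the hypothesis of Proposition \ref{prop:gluing}. By (S1), $K$ contains
$M_i*\bB_{\gamma-\alpha_i}$ for every $i\in\supp\gamma$. Since $V$ generates $A$, we have
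$K=A_\gamma$. By \eqref{eq:K}, $\pi$ is bijective in degree $\gamma$.
\end{proof}

\begin{remark}
All root modules are iterated braided commutators of the $M_i$, so the relations can be written
down recursively. Indeed, a non-simple positive root $\mu$ is a sum of two positive roots
\cite[Theorem 2.10]{CH}. Hence, if $S^\vp_\mu$ is a root module, an admissible segment from
$\vp$ to a point close to $-\vp$ has a first critical vertex $p$, and $S_\mu^\vp=[X_p,X'_p]_c$.
\end{remark}

Suppose that $V$ is of diagonal type, with bicharacter $\chi$. Then root modules are lines,
spanned by root vectors. Let $N_\mu$ be the least $n\ge2$ such that $1+q+\dots+q^{n-1}=0$ for
$q=\chi(\mu,\mu)$, if there is one. Then $I(\kk x_\mu)$ is generated by $x_\mu^{N_\mu}$, and
it is zero if $N_\mu$ is not defined.

\begin{cor}\label{cor:diagonal}
Over any field, a Nichols algebra of diagonal type with finite root system is presented by the
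relations $x_\mu^{N_\mu}=0$, one for each $\mu\in\D_+$ such that $N_\mu$ is defined, and by one
relation
\[
[x_\beta,x_{\beta'}]_c=
\begin{cases}
\lambda\,x_\mu^d&\text{if }\beta+\beta'=d\mu,\ \mu\in\D_+,\\
0&\text{otherwise,}
\end{cases}
\]
for each critical vertex $p$. Here $x_\beta$, $x_{\beta'}$ and $x_\mu$ span $X_p$, $X_p'$ and
the root module just before $p$. When $\gamma$ is a root, the first critical vertex of
$\Gamma_\gamma$ can be omitted. \qed
\end{cor}

The scalar $\lambda$ is found by applying the quantum symmetrizer to both sides and comparing
the coefficients of a single word. A good choice of the segments removes many relations.

\begin{cor}\label{cor:pruning}
Let $P$ be the span of $\gamma$ and of all the planes which are critical for $\gamma$. If
$\alpha_i\notin P$ for some $i\in\supp\gamma$, then there is an admissible segment without
critical vertices. If moreover $\gamma$ is not a multiple of a root, then $\Rel(V)_\gamma=0$.
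\end{cor}

\begin{proof}
Let $J=\{j\in\supp\gamma:\alpha_j\in P\}$. As $\gamma$ is not a combination of the $\alpha_j$,
$j\in J$, there is $\vp\in\gamma^\perp$ which is positive on all of them and vanishes on no
critical plane. Choose a form $\psi$ vanishing on $P$, with $\psi(\alpha_i)\ne0$ for
$i\in\supp\gamma\setminus J$. For large $t$, the segment $[\vp-t\psi,\vp+t\psi]$ satisfies (S1)
with strict inequalities, and none of its points vanishes on a critical plane. A small
perturbation also satisfies (S2).
\end{proof}

\subsection{Minimality of the relations of rank one}

For $\mu\in\D_+$ let
\begin{equation}\label{eq:cmu}
c_\mu=\max\{-a_{ij}^N:\ w\in\Hom(N,M),\ w(\alpha_i)=\mu,\ j\ne i\},
\end{equation}
with $c_\mu=0$ if $\theta=1$.

\begin{theorem}\label{thm:rankone}
If $d\ge c_\mu+2$, then the map $r\mapsto\tilde r$ in \eqref{eq:R1} induces a linear isomorphism
$\Rel(M_\mu)_d\to\Rel(V)_{d\mu}$.
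\end{theorem}

\begin{proof}
Suppose that $d\mu$ is critical in some plane, and let $a,b$ be the parents of $\mu$ there. Then
$a+(d-1)\mu$ and $a-d\mu$ are roots. By Proposition \ref{prop:nichols} there is $w\in\Hom(N,M)$
such that $w(\alpha_i)=\mu$ and $w(\alpha_j)$ lies in this plane, for some $i\neq j$. Up to a
common sign, our two roots have the form $w(\alpha_j+n\alpha_i)$. Hence $2d-1\le c_\mu$, a
contradiction. So there are no relations \eqref{eq:R2} of degree $d\mu$, and the map is onto by
Theorem \ref{thm:presentation}. It remains to prove that $\dim\Rel(V)_{d\mu}\ge e$, where
$e=\dim\Rel(M_\mu)_d$.

Choose a reduced expression $s_{i_1}\cdots s_{i_l}s_i$ with target $M$ such that
$\mu=s_{i_1}\cdots s_{i_l}(\alpha_i)$, and let $N=R_{i_l}\cdots R_{i_1}(M)$. Thus
$N_i\simeq M_\mu$. Let $\widehat\bB$ be the quotient of $T(N_i)$ by the relations of $\bB(N_i)$ of
degree less than $d$. It is a pre-Nichols algebra, and
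\[
f(t):=\cH_{\widehat\bB}(t)/\cH_{\bB(N_i)}(t)=1+e\,t^d+\cdots.
\]

Let $W$ be as in Theorem \ref{thm:reflection}(a) for $N$ and $i$. It is a module over
$\widehat\bB\#H$ by pull-back. The $\alpha_i$-degrees in $W$ lie between $0$ and $c_\mu$, and
$\widehat\bB\#H\to\bB(N_i)\#H$ is bijective in degrees $\le c_\mu+1$. So the coaction of $W$ lifts
to a graded coaction of $\widehat\bB\#H$. The Yetter--Drinfeld condition
\[
g_{(1)}v_{(-1)}\ot g_{(2)}\cdot v_{(0)}
=(g_{(1)}\cdot v)_{(-1)}\,g_{(2)}\ot(g_{(1)}\cdot v)_{(0)},\qquad v\in W,
\]
holds for $g\in H$ and for $g\in N_i$, because the first tensor factors then have degree at most
$c_\mu+1$. The elements $g$ which satisfy it form a subalgebra, so it holds for all $g$. The
braiding of $W$ has not changed. Therefore $R=\bB(W)\#\widehat\bB$ is an $\N_0^\theta$-graded Hopf
algebra in $\yd$ with $\cH_R=\cH_{\bB(N)}\,f(t^{\alpha_i})$. It is generated by
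$N_1,\dots,N_\theta$, because the $N_j$, $j\neq i$, generate $W$ under the adjoint action. So $R$
is a pre-Nichols algebra of $N$.

Now reflect $R$ at $i_l,\dots,i_1$ in turn. Assume that we have reached a pre-Nichols algebra of a
tuple $N'$ with Hilbert series $\cH_{\bB(N')}f(t^\nu)$, and that the next reflection is at $j$.
Since the expression is reduced, $\nu$ and $s_j(\nu)$ are positive roots. So the coordinates of
$d\nu$ other than the $j$-th add up to at least $2$. The projection onto $\bB(N')$ has its kernel in
degrees $\ge d\nu$, so Theorem \ref{thm:reflection}(b) applies. It gives a pre-Nichols algebra with
Hilbert series $\cH_{\bB(R_j(N'))}f(t^{s_j(\nu)})$.

At the end we obtain a pre-Nichols algebra $T(V)/I'$ with Hilbert series $\cH_{\bB(V)}f(t^\mu)$.
Thus $I'$ agrees with $I(V)$ in degrees $<d\mu$, and has codimension $e$ in it in degree $d\mu$. In
particular $I'_{d\mu}$ contains $(VI(V)+I(V)V)_{d\mu}$, and $\dim\Rel(V)_{d\mu}\ge e$.
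\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:2}]
The first claim is Theorem \ref{thm:rankone}. The last one follows from Theorems
\ref{thm:presentation} and \ref{thm:rankone}, because an ideal $I(V)$ is finitely generated exactly
when $\Rel(V)$ is finite-dimensional.

To see that the bound is sharp, take the diagonal braiding with $q_{11}=q\ne\pm1$,
$q_{12}q_{21}=q^{-1}$ and $q_{22}=-1$. Its positive roots are $\alpha_1$, $\alpha_2$ and
$\mu=\alpha_1+\alpha_2$. Here $c_\mu=1$ and $N_\mu=2$, so $\Rel(M_\mu)_2\ne0$. By Corollary
\ref{cor:diagonal}, $\Rel(V)_{2\mu}$ is spanned by $x_{12}^2$, where $x_{12}=[x_1,x_2]_c$. In $T(V)$
we have
\[
[[x_1,x_{12}]_c,x_2]_c-[x_1,[x_{12},x_2]_c]_c=-q_{12}(1+q)\,x_{12}^2 .
\]
As $[x_1,x_{12}]_c$ and $[x_{12},x_2]_c$ lie in $I(V)$, we get $\Rel(V)_{2\mu}=0$.
\end{proof}

\subsection{Redundancies and higher syzygies}

In this subsection $\bB$ is any connected $\N_0^\theta$-graded bialgebra in $\yd$, and $\gamma\ne0$.
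Let $\Br(\bB)$ be the component of degree $\gamma$ of the reduced bar complex. Its $n$-th term is
$(\bB_+^{\ot n})_\gamma$, and its homology is $\Tor^\bB(\kk,\kk)_\gamma$. The \emph{partial degrees}
of a homogeneous chain $x_1|\cdots|x_n$ are the vectors $\deg x_1+\dots+\deg x_i$, $1\le i<n$. Each
term of the differential deletes one of them. So, for $\vp\in\gamma^\perp$, the chains with $\vp\ge0$
on all their partial degrees span a subcomplex $C^\vp$.

The next lemma is a homological analogue of Reineke's solution of the Harder--Narasimhan recursion
\cite{R}.

\begin{lemma}\label{lem:bar}
The inclusion $\Br(S^\vp)\to C^\vp$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
For $\alpha\ne0$ in $\N_0^\theta\cap\ker\vp$, let $E_\alpha$ be the complex of chains of total degree
$\alpha$ with $\vp>0$ on all their partial degrees. Filter $\Br(S^\vp)$ and $C^\vp$ by the number of
partial degrees in $\ker\vp$. The associated graded map is a direct sum of tensor products of the
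inclusions $S_\alpha\to E_\alpha$, where $S_\alpha$ sits among the chains of length one. It is enough
to show that these inclusions are quasi-isomorphisms.

For an $\N_0^\theta$-graded right $\bB$-module $P$, let $E(P)$ be the subcomplex of the bar complex of
$P$ spanned by the chains $v|x_1|\cdots|x_n$, $v\in P$, $n\geq0$, of total degree $\alpha$ and with
$\vp>0$ on all their partial degrees. The functor $E$ is exact, and $E(\bB)=E_\alpha$ up to a shift.

If $P$ is free on one generator $v$ with $\vp(\deg v)>0$, then $E(P)$ is acyclic. Indeed, the usual
contraction sends $vx|x_1|\cdots|x_n$ to $v|x|x_1|\cdots|x_n$ for $x\in\bB_+$, and to zero for $x=1$,
so it preserves $E(P)$. Since $\bB$ is a free left $U$-module, the bar resolution over $U$ gives an
exact sequence
\[
\cdots\to U_+\ot U_+\ot\bB\to U_+\ot\bB\to U_+\bB\to0 ,
\]
which is finite in each degree. Its free terms are sums of modules of the previous kind, so
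$E(U_+\bB)$ is acyclic. Hence $E(\bB)\to E(\bB/U_+\bB)$ is a quasi-isomorphism. Finally $\vp\le0$ on
all degrees of $\bB/U_+\bB\simeq\oL$, so the last complex reduces to $\oL_\alpha=S_\alpha$.
\end{proof}

Fix $1\le m<\theta$ and a generic affine subspace $\Lambda\subseteq\gamma^\perp$ of dimension $m$.
Generic means that a rational subspace of $\R^\theta$ containing $\gamma$ is killed by some point of
$\Lambda$ if and only if its dimension is at most $m+1$. In particular the degrees of $S^\vp$,
$\vp\in\Lambda$, lie in a lattice of rank at most $m+1$.

The signs of $\vp$ on the vectors $\alpha\le\gamma$ divide $\Lambda$ into finitely many faces. We order
them by $F\le F'$ if $F'\subseteq\overline F$. In degrees $\le\gamma$ the algebra $S^F=S^\vp$ does not
depend on $\vp\in F$, and $S^F\subseteq S^{F'}$ for $F\le F'$ by Lemma \ref{lem:local}. Let $D$ be the
total complex of
\[
D_{r,n}=\bigoplus_{F_0<\dots<F_r}\Br_n(S^{F_0}),
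\]
where the horizontal differential is the alternating sum of the maps which omit one face. The
inclusions $S^F\subseteq\bB$ define a chain map $D\to\Br(\bB)$, which is zero for $r>0$.

\begin{theorem}\label{thm:lefschetz}
The map $H_n(D)\to\Tor_n^\bB(\kk,\kk)_\gamma$ is bijective for $n\le m$ and surjective for $n=m+1$.
\end{theorem}

\begin{proof}
The complex $C^F=C^\vp$ also depends only on the face $F$ of $\vp$, and $C^F\subseteq C^{F'}$ for
$F\le F'$. By Lemma \ref{lem:bar} we may replace $\Br(S^{F_0})$ by $C^{F_0}$ in the definition of $D$.

The $n$-th row then splits according to the decompositions $\gamma=\beta_1+\dots+\beta_n$. Given one of
them, let $\Omega$ be the set of $\vp\in\Lambda$ which are non-negative on its partial sums. This is a
closed convex union of faces. The corresponding summand of the row is
$\bB_{\beta_1}\ot\cdots\ot\bB_{\beta_n}$ tensored with the chain complex of the poset of faces of
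$\Omega$. This poset is homotopy equivalent to $\Omega$, by the nerve theorem for the cover by closed
faces. So it is contractible or empty. It follows that $D$ is quasi-isomorphic to the subcomplex
$\sum_{\vp\in\Lambda}C^\vp$ of $\Br(\bB)$.

If $n\le m+1$, some point of $\Lambda$ kills $\beta_1,\dots,\beta_n$. Hence this subcomplex contains all
the chains of length at most $m+1$, and the theorem follows.
\end{proof}

\begin{cor}\label{cor:colimit}
Let $M$ have finite root system, $\theta\ge3$ and $\gamma\notin\D_+$. Take $\bB=\bB(V)$ and $m=2$. Then
the $S^\vp$, $\vp\in\Lambda$, are Nichols algebras of rank at most three, and
\[
\Rel(V)_\gamma\simeq\varinjlim_F\ \Tor_2^{S^F}(\kk,\kk)_\gamma .
\]
\end{cor}

\begin{proof}
By Proposition \ref{prop:nichols} each $S^\vp$ is a Nichols algebra whose generators have roots as
degrees. So $\Tor_0$ and $\Tor_1$ of $S^\vp$ vanish in degree $\gamma$. The spectral sequence of the
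double complex then identifies $H_2(D)$ with the colimit.
\end{proof}

\section{Explicit presentations of some Nichols algebras}\label{sec:examples}

In both examples the segments are understood up to a small generic perturbation, and the values of the
forms outside $\supp\gamma$ are generic.

\subsection{Root systems of type $A$}

Assume that $\D_+$ consists of the vectors $\alpha_{ij}=\alpha_i+\dots+\alpha_j$, $i\le j$. Put
$M_{ii}=M_i$ and $M_{ij}=[M_i,M_{i+1,j}]_c\subseteq\bB(V)$, and lift these spaces to $T(V)$ as iterated
commutators.

\begin{prop}
For any $H$ and $\kk$, $\bB(V)$ is presented by the relations of the algebras $\bB(M_{ij})$, the
relations given by the kernels of the commutator maps $M_i\ot M_{i+1,j}\to M_{ij}$, and
\begin{gather*}
[M_i,M_j]_c=0\quad(j>i+1),\qquad [M_i,[M_i,M_j]_c]_c=0\quad(|i-j|=1),\\
[M_{i-1,i+1},M_i]_c=0\quad(1<i<\theta).
\end{gather*}
\end{prop}

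\begin{proof}
For $\gamma=\alpha_{ij}$, $i<j$, use the coordinates $y_k=\vp(\alpha_{ik})$, $i\le k<j$. Critical
vertices occur where some $y_k$ vanishes. Start with $y_i<\dots<y_{j-1}<0$ and increase $y_i$ until it is
positive. This segment is admissible and has only one critical vertex. By induction on $j-i$, the root
module in the region where all $y_k<0$ is $M_{ij}$, and \eqref{eq:R2} gives the stated kernel.

A plane contains at most three positive roots, so $d\mu$ is never critical for $d\ge2$. Any other
critical degree has at most two decompositions as a sum of two positive roots. By Corollary
\ref{cor:pruning} we may omit it, unless there is one decomposition and the support has two elements, or
there are two and the support has three. The first case gives the first two families of commutators. In
the second, $\gamma=\alpha_{i-1}+2\alpha_i+\alpha_{i+1}$. Take the segment whose values on
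$(\alpha_{i-1},\alpha_i,\alpha_{i+1})$ go from $(-3,1,1)$ to $(2,-3,4)$. Its only critical vertex is at
$\vp(\alpha_i)=0$, and it gives the last family.
\end{proof}

For diagonal braidings the kernels are zero. So the relations which are familiar in characteristic zero
\cite{An2} suffice for type $A$ over every field.

\subsection{A relation whose degree is a root}

Consider the diagonal braiding of rank three with $q_{ii}=-1$, $q_{12}q_{21}=q$, $q_{23}q_{32}=r$ and
$q_{13}q_{31}=s$, where $q,r,s\ne1$ and $qrs=1$. Its positive roots are the seven non-zero vectors with
coordinates in $\{0,1\}$. For $\gamma=\alpha_1+\alpha_2+\alpha_3$, take the segment from $(-3,2,1)$ to
$(1,1,-2)$. Its critical vertices are at $\vp(\alpha_3)=0$ and then at $\vp(\alpha_1)=0$. Corollary
\ref{cor:diagonal} gives one relation of degree $\gamma$, namely
\[
[x_1,[x_3,x_2]_c]_c=\frac{q_{13}(1-r)}{1-rs}\,[x_3,[x_1,x_2]_c]_c .
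\]
Indeed, the coefficients of $x_3\ot x_1\ot x_2$ in the quantum symmetrizations of the two commutators are
$q_{13}(1-q)(1-r)$ and $(1-q)(1-rs)$. This binomial takes the place of the three-term relation of the
same degree in \cite{An1,An2}.

\end{document}
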